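\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}_A}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}

\title{An effective tiling theorem for rational self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
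\keywords{Self-affine tile, lattice tiling, contact matrix, spectral gap}
\subjclass[2020]{52C22, 11A63, 28A80}

\begin{document}

\begin{abstract}
An expanding rational matrix $A$ and a standard digit set $\mathcal{D}$ define a self-affine tile in a product of real and $p$-adic vector spaces. Steiner and Thuswaldner proved that this tile admits a lattice tiling if the characteristic polynomial of $A$ is irreducible. We remove this hypothesis, describe the lattice, and make the theorem effective. The proportion of subtiles of level $k$ that meet the boundary is at most $2\exp(-kH^{-C})$, where $H$ is the height of $(A,\mathcal{D})$ and $C$ depends only on the characteristic polynomial.

In the irreducible case, the spectral gap of the contact matrix is therefore at least a negative power of $H$. This is best possible, up to the exponent, for every algebraic base with at least three digits. For odd prime bases the optimal exponent lies between $2$ and $3$.
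\end{abstract}

\maketitle

\section{Introduction}

An expanding matrix $A\in\Z^{n\times n}$ and a complete residue system $\D$ of $\Z^n/A\Z^n$ determine a non-empty compact set $\F\subset\R^n$ through the equation
\[
A\F=\F+\D.
\]
Such an \emph{integral self-affine tile} always tiles $\R^n$ by a lattice. This was shown by Gr\"ochenig and Haas \cite{GH} for $n=1$ and by Lagarias and Wang \cite{LW} in general; see also \cite{CHR}.

Steiner and Thuswaldner \cite{ST} passed from integer to rational matrices, whose tiles live in a space with additional $p$-adic factors. Their main result \cite[Theorem~2]{ST} is the following. If the characteristic polynomial of $A$ is irreducible and $\D$ is a standard digit set, then $\F$ tiles this space by the $\Z[A]$-module generated by $\D-\D$. The reducible case was left open there. Rossi, Steiner, and Thuswaldner \cite{RST} later treated arbitrary expanding rational matrices. They obtained a multiple tiling by a lattice, and a tiling by a set that need not be a lattice. For nonstandard digit sets of integer matrices, see the recent paper \cite{AH}.

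Our first aim is a lattice tiling theorem for all expanding rational matrices (Theorem~\ref{t:tiling}). The lattice is read off from a chain of invariant subspaces, and the measure of the tile is a product of indices. These subspaces are modelled on the quasi-product digit sets of \cite{LW}.

Our second and main aim is to make the tiling theorem quantitative. The theorem of \cite{ST} amounts to the inequality $\varrho(\mathbf C)<\#\D$ for the spectral radius of the contact matrix. The size of the gap in this inequality governs the dimension of $\partial\F$ \cite{Vee,SW}, as well as the regularity of Haar wavelets and the synchronization rate of an associated automaton \cite{Pro}. No uniform gap exists, since the dimension of $\partial\F$ can be arbitrarily close to $n$ \cite{KLSW}. For digits of height $H$, the qualitative theorem and a count of the states of the automaton give only a gap of size $\exp(-H^C)$. We prove the bound $H^{-C}$, in a form that covers reducible polynomials (Theorem~\ref{t:rate}). To our knowledge, this is new even for integer bases on the line. Theorem~\ref{t:sharp} shows that a power of $H$ is the correct order, and Theorem~\ref{t:explicit} gives explicit exponents for integer bases.

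The proofs in \cite{LW,ST} rest on a theorem of Cerveau, Conze, and Raugi \cite{CCR} about invariant zero sets, which provides no rate. We use neither this result nor the earlier tiling theorems. We do use the Markov chain attached to the transfer operator, which goes back to Conze and Raugi \cite{CR}. By steering this chain to the origin, we find an \emph{integer} polynomial with boundedly many terms that almost annihilates the set of expansions of length $k$. An argument of Kari and Szabados \cite{KS} turns it into a product of differences. The carries of the digit system then reduce this product to a single difference.

\begin{remark}
We do not determine the best exponent $C$. Even for odd prime bases, the range between $2$ and $3$ remains open.
\end{remark}

\section{Basic definitions and main results}

\subsection*{Digit systems}
Throughout, $A\in\Q^{n\times n}$ has only eigenvalues of modulus greater than $1$, and $\chi=a_nX^n+\dots+a_0\in\Z[X]$ is a primitive multiple of its characteristic polynomial. Put
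\[
M=\sum_{j\ge0}A^j\Z^n,\qquad a=[M:AM].
\]
The index $a$ is finite, because $a_0M\subset AM$ and $\#(N/qN)\le q^n$ for each subgroup $N\subset\Q^n$ and each $q\ge1$. A \emph{standard digit set} $\D$ is a complete residue system of $M/AM$. We write
\[
\D_k=\D+A\D+\dots+A^{k-1}\D,
\]
and $\zz$ denotes the $\Z[A]$-module generated by $\D-\D$. The \emph{height} of a finite collection of rational vectors and matrices is the least integer $H\ge2$ that bounds their least common denominator and the moduli of their entries. The letter $H$ is reserved for the height of $(A,\D)$.

If $A$ is the companion matrix of an expanding algebraic number $\alpha$, then $M=\Z[\alpha]$ and $a=|a_0|$. This is the setting of \cite{ST}, which we call the case of an \emph{algebraic base}.

\subsection*{The space $\K$}
For a prime $p$, write $\Q_p^n=E_p\oplus E_p'$, where the invariant subspaces $E_p$ and $E_p'$ belong to the eigenvalues with $|\lambda|_p>1$ and $|\lambda|_p\le1$, respectively. Only finitely many $E_p$ are nonzero. Let
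\[
\K=\R^n\times\prod_pE_p,
\]
let $\mu$ be a Haar measure on $\K$, and let $\Phi:\Q^n\to\K$ be the diagonal map followed by the projections along the spaces $E_p'$. For an algebraic base this is the representation space of \cite{ST}, and in general it is isomorphic to that of \cite{RST}. As $A^{-1}$ contracts $\K$, there is a unique non-empty compact set $\F\subset\K$ with
\[
A\F=\F+\Phi(\D).
\]
Its \emph{subtiles of level $k$} are the $a^k$ sets $A^{-k}(\F+\Phi(d))$, $d\in\D_k$. We say that $\F$ \emph{tiles by} $\Gamma\subset M$ if almost every point of $\K$ lies in exactly one of the sets $\F+\Phi(\gamma)$, $\gamma\in\Gamma$.

\subsection*{The tiling theorem and its rate}

\begin{definition}
An $A$-invariant subspace $U\subset\Q^n$ is \emph{$\D$-closed} if each element of $\D-\D$ that lies in $(M\cap U)+AM$ belongs to $U$. We put $\Delta(U)=(\D-\D)\cap U$ and denote by $\Pi(U)$ the $\Z[A]$-module generated by $\Delta(U)$.
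\end{definition}

The subspaces $\{0\}$ and $\Q^n$ are $\D$-closed. By Lemma~\ref{l:closed}, each $\D$-closed subspace $U$ is spanned by $\Pi(U)$, so all of them can be found by a finite computation.

\begin{theorem}\label{t:tiling}
Let $A$ be an expanding rational matrix and $\D$ a standard digit set. Let $\{0\}=U_0\subsetneq\dots\subsetneq U_r=\Q^n$ be a maximal chain of $\D$-closed subspaces, and put $N_i=M\cap U_i$ and $\Pi_i=N_{i-1}+\Pi(U_i)$.
\begin{enumerate}
\item There are subgroups $\Gamma\subset M$ with $(\Gamma\cap N_i)+N_{i-1}=\Pi_i$ for $1\le i\le r$. They have the finite index $\prod_i[N_i:\Pi_i]$ in $M$.
\item The set $\F$ tiles by each such $\Gamma$.
\item The set $\F$ tiles by $\zz$ if and only if $[M:\zz]=\prod_i[N_i:\Pi_i]$.
\end{enumerate}
\end{theorem}

If $\chi$ is irreducible, then $r=1$ and $\Gamma=\zz$, and we recover \cite[Theorem~2]{ST}. Let $\beta_k$ be the proportion of the subtiles of level $k$ that meet $\partial\F$.

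\begin{theorem}\label{t:rate}
Let $A$ be an expanding rational matrix. There is a constant $C$, depending only on $\chi$, such that every standard digit set satisfies
\[
\beta_k\le2\exp(-kH^{-C})\qquad(k\ge0).
\]
\end{theorem}

Both theorems are proved in Section~\ref{s:tiling}. For an algebraic base, the \emph{contact matrix} $\mathbf C$ of \cite[Section~4]{ST} has the entries $c_{xy}=\#((\alpha x+\D)\cap(y+\D))$, $x,y\in\mathcal V$. We only need to know that $\mathcal V$ is a non-empty finite subset of $\zz\setminus\{0\}$, and that $c_{xy}>0$ with $y\in\mathcal V$, $x\in M$ forces $x\in\mathcal V\cup\{0\}$. We will see in Lemma~\ref{l:rho} that
\[
\rho:=\varrho(\mathbf C)/a=\limsup_{k\to\infty}\beta_k^{1/k}.
\]

\begin{corollary}\label{c:gap}
With $C$ depending only on $\chi$, the following assertions hold.
\begin{enumerate}
\item For an algebraic base, $1-\rho\ge H^{-C}$.
\item For $A\in\Z^{n\times n}$, the upper box dimension of $\partial\F$ is at most $n-H^{-C}$.
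\end{enumerate}
\end{corollary}

\subsection*{The order of the gap}
If $|a_0|=2$, each digit set for $\alpha$ is an affine image of $\{0,1\}$, and $\rho$ does not depend on $\D$. For all other algebraic bases, Theorem~\ref{t:rate} is optimal up to the value of $C$.

\begin{theorem}\label{t:sharp}
Let $\alpha$ be an expanding algebraic number with $|a_0|\ge3$. There are $c>0$ and standard digit sets of arbitrarily large height with $\zz=\Z[\alpha]$ and $1-\rho\le H^{-c}$. For $\alpha\in\Z$, they satisfy $1-\rho=O(H^{-2}\log^2H)$.
\end{theorem}

\begin{theorem}\label{t:explicit}
Let the base be an integer $b\ge3$ and let $\eps>0$. There is $c=c(b,\eps)>0$ such that every standard digit set satisfies $1-\rho\ge cH^{-5-\eps}$. If $b$ is prime, then $1-\rho\ge cH^{-3-\eps}$.
\end{theorem}

These two results are proved in Section~\ref{s:gap}.

\begin{example}
The following is a rational version of the stretched tiles of \cite{LW}. Let
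\[
A=\begin{pmatrix}3/2&1\\0&3/2\end{pmatrix},\qquad\D=\{0,5,10\}\times\{0,1,2\}.
\]
Then $\zz=M=\Z[\frac12]^2$. The first coordinate axis is $\D$-closed, $\Pi_1=5\Z[\frac12]\times\{0\}$, and $\Pi_2=M$. Hence the translates of $\F$ by $\zz$ cover $\R^2\times\Q_2^2$ five times, and $\F$ tiles by $5\Z[\frac12]\times\Z[\frac12]$.
\end{example}

\section{Properties of digit systems}

\subsection*{Preliminaries}
The letters $c$ and $C$ denote positive constants that depend only on $\chi$ and may change from line to line. \emph{Bounded} means at most $C$. Integers, vectors, and matrices are \emph{moderate} if their height is at most $H^C$. A subspace or subgroup is moderate if it is generated by boundedly many moderate vectors. In each argument, constants are enlarged only a bounded number of times.

We use three facts from linear algebra. By Cramer's rule, if a moderate vector lies in the span of boundedly many moderate vectors, then a moderate positive multiple of it is an integer combination of them with moderate coefficients. By the Hermite normal form, if a lattice $\Lambda\subset\Q^n$ and a subspace $V$ are moderate, then $\Lambda$ has a moderate basis that contains a basis of $\Lambda\cap V$. By the Cayley--Hamilton theorem, $A^j$ is moderate for $|j|\le C\log H$, and $\|A^{-j}\|\le H^Ce^{-cj}$ for $j\ge0$.

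\begin{lemma}\label{l:lattice}
The group $\Phi(M)$ is discrete and cocompact in $\K$, and $A$ multiplies $\mu$ by $a$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma~3.1]{ST}. The open group $M_p=\sum_{j\ge0}A^j\Z_p^n$ contains $E_p$ and has bounded projection to $E_p'$. It equals $\Z_p^n$ for almost all $p$. Hence $G=\R^n\times\prod_pM_p$ is an open subgroup of the ad\`ele space $\mathbb A_\Q^n$, and it is the product of $\K$ and a compact group. Since $M/\Z^n$ is the direct sum of its $p$-parts $M_p/\Z_p^n$, we have $M=\Q^n\cap G$. As $\Q^n$ is discrete and cocompact in $\mathbb A_\Q^n$, the first assertion follows. The second holds because $[M:AM]=a$.
\end{proof}

Let $\alpha$ be the class of $X$ in $\Q[X]/(\chi)$, acting on $\Q^n$ as $A$.

\begin{lemma}\label{l:order}
There is a subring $\OO\subset\Z[\alpha]$, depending only on $\chi$ and finitely generated as a group, with the following properties.
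\begin{enumerate}
\item There are $v,w\in\OO$ with $\alpha v,\alpha w\in\OO$ and $v+\alpha w=1$.
\item For each integer $q\ge2$, there are $0\le s\le n\log_2q$ and $z,z'\in\OO$ such that $z\in1+\alpha\Z[\alpha]$ and $\alpha^sz=qz'$. The coordinates of $z$ and $z'$ in a fixed basis have modulus at most $q^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\omega_i=\sum_{j=0}^ia_{n-i+j}\alpha^j$, $-1\le i\le n$, lie in $\Z[\alpha]\cap\alpha^{-1}\Z[\alpha^{-1}]$; cf.\ \cite[Section~6]{ST}. Since $\omega_i-\alpha\omega_{i-1}=a_{n-i}$ and $\chi$ is primitive, this intersection contains $v,w$ with $v+\alpha w=1$. Let $\OO=\Z[v,w,\alpha v,\alpha w]$. Its four generators lie in $\Z[\alpha]\cap\Z[\alpha^{-1}]$, so they map $\sum_{|j|\le J}\Z\alpha^j$ into itself for large $J$. Thus $\OO$ is a finitely generated group.

Put $e=\alpha v$. As $\#(\OO/q\OO)\le q^n$, the ideals $e^s\OO+q\OO$ become stationary at some $s\le n\log_2q$. Hence $e^s(1-ef)\in q\OO$ for some $f\in\OO$ with coordinates in $[0,q)$. Take $z=v^s(1-ef)$.
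\end{proof}

Let $\Lambda$ be the $\OO$-module generated by $\Z^n\cup\D$. It is a moderate lattice, and $M=\sum_{j\ge0}A^j\Lambda$.

\begin{lemma}\label{l:Lambda}
The following assertions hold.
\begin{enumerate}
\item $\Lambda\cap AM\subset A\Lambda$.
\item $M\cap V\subset(\Lambda\cap V)+AM$ for each invariant subspace $V$.
\item Each $x\in M\setminus AM$ has order at least $2^{j/n}$ in $M/A^jM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in M$ and large $j$ we have $v^jy\in\Lambda$. Moreover, $1-v^j\in\alpha w\OO$, so $y\in v^jy+\OO Ay$. This gives (i) and (ii).

Let $p$ be prime and $px=A^{j+n}y$ with $x,y\in M$. The space $M/pM$ has dimension at most $n$, and $A^{j+n}$ kills the class of $y$. So $A^ny\in pM$, that is, $x\in A^jM$. By iteration, $qx\in A^jM$ and $x\notin AM$ imply that $q$ has at least $j/n$ prime factors, counted with multiplicity. This proves (iii).
\end{proof}

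\subsection*{The carry chain}
For $x\in M$ and $d\in\D$, there are unique $d'\in\D$ and $y\in M$ with
\begin{equation}\label{e:carry}
x+d=d'+Ay.
\end{equation}
We call $y$ a \emph{carry} of $x$. These transitions form the usual addition automaton; see e.g.\ \cite{BK}. Choosing $d$ uniformly at random gives a Markov chain on $M$ with
\[
P^k(x,y)=a^{-k}\,\#\{(d,d')\in\D_k^2:\,x+d=d'+A^ky\}.
\]
The state $0$ is absorbing. The numbers
\[
u_k(x)=1-P^k(x,0)=a^{-k}\,\#\big((\D_k+x)\setminus\D_k\big)
\]
therefore satisfy
\begin{equation}\label{e:u}
u_{k+1}(x)\le u_k(x)=u_{k+1}(Ax),\qquad u_k(x\pm y)\le u_k(x)+u_k(y).
\end{equation}
Let $\mathcal N=\{x\in M:\,\Phi(x)\in\F-\F\}$. This set is finite by Lemma~\ref{l:lattice}.

\begin{lemma}\label{l:box}
There is a set $\mathcal B$ with $\mathcal N\subset\mathcal B\subset M$ and $\#\mathcal B\le H^C$ that is closed under carries.
\end{lemma}

\begin{proof}
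By Lemma~\ref{l:Lambda}~(i), $\Lambda$ is closed under carries, and for $j\ge1$ carries map $\Lambda+\dots+A^j\Lambda$ into $\Lambda+\dots+A^{j-1}\Lambda$. A path of length $k$ starting at $x$ ends within distance $R$ of $A^{-k}x$, where $R=\sum_{j\ge1}\|A^{-j}\|\operatorname{diam}\D\le H^C$. Let $\mathcal B$ consist of the points of $\Lambda$ of norm at most $R+1$ and of all states that can be reached from them. Then $\#\mathcal B\le H^C$, and all sufficiently long paths starting in $\mathcal N$ end in $\mathcal B$. By the set equation, each element of $\mathcal N$ is a carry of an element of $\mathcal N$. Hence $\mathcal N\subset\mathcal B$.
\end{proof}

By \eqref{e:carry}, an invariant subspace $U$ is $\D$-closed if and only if $M\cap U$ is closed under carries.

\begin{lemma}\label{l:closed}
Let $U$ be $\D$-closed and $N=M\cap U$. Then $\Pi(U)$ has finite index in $N$. In particular, $U$ is moderate. If $y$ is a carry of $x\in N$, then $y\in\Pi(U)$ if and only if $x\in\Pi(U)$.
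\end{lemma}

\begin{proof}
For $x\in N$, equation \eqref{e:carry} gives $x-Ay\in\Delta(U)$. So $A$ is surjective on $N/\Pi(U)$, which is a finitely generated module over the Noetherian ring $\Z[X]$. By Nakayama's lemma, this module is annihilated by some $f\in\Z[X]$ with $f(0)=1$. Every irreducible factor of $f$ has a root of modulus at most $1$, so $f$ and $\chi$ are coprime over $\Q$. Hence a nonzero integer annihilates $N/\Pi(U)$, and this group is finite. Then $A$ is also injective on it, which proves the last assertion.
\end{proof}

If $U\ne\Q^n$ is $\D$-closed, the image of $\D$ in $\Q^n/U$ is a standard digit set for the induced matrix. Here we use coordinates coming from a moderate basis of $\Z^n$ that contains a basis of $\Z^n\cap U$. This \emph{quotient system} has height at most $H^C$, and its polynomial divides $\chi$. Each of its digits has the same number of preimages in $\D$, namely
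\begin{equation}\label{e:aprime}
a'=[(M\cap U)+AM:AM].
\end{equation}
So the carry chain projects to the carry chain of the quotient system. The closed subspaces of the quotient system correspond to the $\D$-closed subspaces containing $U$.

\section{Approximate annihilators}\label{s:ann}

Let $\widehat M$ be the compact dual group of $M$. For $x\in M$, define functions on $\widehat M$ by $e_x(\xi)=\xi(x)$ and $[x]=|1-e_x|$. Let $\nu_k$ be the probability measure with density $a^{-k}|\sum_{d\in\D_k}e_d|^2$ with respect to Haar measure. Then
\begin{equation}\label{e:nu}
\int e_x\,d\nu_k=P^k(x,0),\qquad\int[x]^2\,d\nu_k=2u_k(x).
\end{equation}
This section is devoted to the following statement.

\begin{proposition}\label{p:product}
Let $U\ne\{0\}$ be $\D$-closed. There are moderate nonzero vectors $x_1,\dots,x_r\in M\cap U$, with $1\le r\le C$, such that
\[
\sum_{k\ge0}\int[x_1]^2\cdots[x_r]^2\,d\nu_k\le H^C.
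\]
\end{proposition}

\subsection*{Small values of exponential sums}

\begin{lemma}\label{l:cube}
Let $f=\sum_{i=0}^rc_i\phi_i$, where $r\ge1$, $|c_0|=1$, and the $\phi_i$ are characters of a finite abelian group $G$. Suppose that $\phi_i/\phi_0$ has order at least $R$ for all $i\ge1$. Then the density $\delta$ of the set $\{|f|\le\eps\}$ satisfies $\delta^{2^r}\le r(\eps^{1/r}+1/R)$.
\end{lemma}

\begin{proof}
Choose $s,\tau_1,\dots,\tau_r\in G$ uniformly and independently. By $r$ applications of the Cauchy--Schwarz inequality, the cube $s+\{0,\tau_1\}+\dots+\{0,\tau_r\}$ lies in $\{|f|\le\eps\}$ with probability at least $\delta^{2^r}$. The operator $h\mapsto h(\cdot+\tau_i)-\phi_i(\tau_i)h$ kills $\phi_i$. Applying all these operators to $f$, we obtain $\prod_{i\ge1}|\phi_0(\tau_i)-\phi_i(\tau_i)|\le2^r\eps$ for each such cube. So some factor is at most $2\eps^{1/r}$. For a given $i$, this has probability at most $\eps^{1/r}+1/R$.
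\end{proof}

Let $F(y)=\sum_jc_je^{i\lambda_jy}$ be a finite sum with real frequencies, and let $\lambda=\min_j\lambda_j$. The function $e^{-i\lambda y}F(y)$ is bounded and holomorphic in the upper half-plane. If $Y$ has the Cauchy density $R/(\pi(R^2+y^2))$ of scale $R$, the Poisson--Jensen inequality therefore gives
\begin{equation}\label{e:poisson}
\E\log|F(Y)|\ge\log\Big|\sum_jc_je^{-R(\lambda_j-\lambda)}\Big|.
\end{equation}
The right-hand side is nonnegative if all $c_j$ equal $1$.

\subsection*{The dual chain}
Fix a $\D$-closed subspace $U\ne\{0\}$, and put $\Lambda_j=\Lambda\cap U\cap A^jM$. By Lemma~\ref{l:Lambda}, $A^{-1}\Lambda_{j+1}\subset\Lambda_j$ and $[\Lambda_0:\Lambda_1]=a'$, with $a'$ as in \eqref{e:aprime}. We have $a'\ge2$, because $\Delta(U)\ne\{0\}$ by Lemma~\ref{l:closed}.

A moderate basis identifies $\Lambda_0$ with $\Z^{n'}$ and its dual group with $\mathbb T=\R^{n'}/\Z^{n'}$. We use the maximum norm, and regard $e_x$, $x\in\Lambda_0$, also as a function on $\mathbb T$ or $\R^{n'}$. Let $B$ be the inverse transpose of $A|_U$ in these coordinates. Then $\|B^j\|\le H^Ce^{-cj}$. Fix $d_0\in\D$ and put
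\[
g=\frac1{aa'}\sum_{d,d'\in\D,\ d-d'\in U}e_{d-d'},\qquad m=\frac1{a'}\sum_{d\in\D,\ d-d_0\in U}e_{d-d_0}.
\]
The function $g$ is the mean of $|m|^2$ over all choices of $d_0$. Hence $|m|^2/a\le g\le g(0)=1$.

For $t\in\mathbb T$, let
\[
G_j(t)=\{s\in\mathbb T:\,e_x(s)=e_{A^{-j}x}(t)\text{ for all }x\in\Lambda_j\}.
\]
This is a coset of the annihilator of $\Lambda_j$, and it contains $B^j\tilde t$ for each lift $\tilde t\in\R^{n'}$ of $t$. We call the $a'$ points of $G_1(t)$ the \emph{successors} of $t$. The mean of $e_x$ over them is $e_{A^{-1}x}(t)$ for $x\in\Lambda_1$, and $0$ for $x\in\Lambda_0\setminus\Lambda_1$. Since $U$ is $\D$-closed, this yields
\begin{equation}\label{e:transfer}
\sum_{s\in G_1(t)}g(s)e_x(s)=\sum_yP(x,y)e_y(t)\qquad(x\in\Lambda_0);
\end{equation}
compare the transfer operators of \cite{GH,ST}. In particular, the weights $g(s)$ sum to $1$. The \emph{dual chain} $(t_k)$ moves from $t$ to a successor $s$ with probability $g(s)$. If $t_0$ is uniform on $\mathbb T$, then \eqref{e:nu} and \eqref{e:transfer} show that the law of $t_k$ is the image of $\nu_k$ in $\mathbb T$.

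For an integer $T\ge1$, define
\begin{equation}\label{e:Q}
Q(t)=\prod_{j=1}^T\ \prod_{s\in G_j(t)}a'm(s).
\end{equation}
The inner product is the norm of $a'm$ from the group ring $\Z[\Lambda_0]$ to $\Z[\Lambda_j]$, with each frequency $x$ replaced by $A^{-j}x$. So $Q$ is a nonzero trigonometric polynomial with integer coefficients and frequencies in $\Lambda_0$. If $T$ is bounded, the frequencies are moderate and the sum of the moduli of the coefficients is bounded. As $|m|\le1$, we then also have
\begin{equation}\label{e:first}
|m(s_1)\cdots m(s_T)|\ge c\,|Q(t)|\qquad\text{whenever }s_j\in G_j(t)\text{ for }1\le j\le T.
\end{equation}

\begin{lemma}\label{l:Q}
For a suitable bounded $T$, we have $\sum_{k\ge0}\int|Q|^2\,d\nu_k\le H^C$.
\end{lemma}

\begin{proof}
Given $t\in\mathbb T$, we construct a path of the dual chain that converges to $0$ and has probability at least $H^{-C}|Q(t)|^2$.

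\emph{The initial segment.} Let $s_0=t$, and choose $s_{j+1}$ \emph{uniformly} among the successors of $s_j$. Computing $\E\,e_x(s_j)$ by induction, we see that $s_j$ is uniform on $G_j(t)$. For $d\ne d_0$, the vector $d-d_0$ is not in $AM$. So Lemmas~\ref{l:Lambda}~(iii) and~\ref{l:cube} give
\begin{equation}\label{e:small}
\mathbb P\big(|m(s_j)|\le2^{-z}\big)\le C\,2^{-cz}\qquad(0\le z\le j).
\end{equation}
Choose a bounded $T$ such that, with probability at least $7/8$, we have $|m(s_j)|>2^{-j}$ for all $j>T$. By \eqref{e:small}, the nonnegative variables $\min(j,-\log_2|m(s_j)|)$ have bounded expectation. By Markov's inequality and \eqref{e:first}, for each $k\ge T$ the estimate
\begin{equation}\label{e:head}
g(s_1)\cdots g(s_k)\ge e^{-Ck}|Q(t)|^2
\end{equation}
holds with probability at least $3/4$.

\emph{The tail.} Put $\Psi(s)=\prod_{i\ge1}g(B^is)$ for $s\in\R^{n'}$. The $i$-th factor lies in $[0,1]$ and has Lipschitz constant at most $H^Ce^{-ci}$. So $\Psi$ has Lipschitz constant at most $H^C$. Moreover, there is $1\le\ell\le C\log H$ such that $\|s\|\le1$ implies $\prod_{i>\ell}g(B^is)\ge1/2$ and $\|B^is\|<1/20$ for all $i>\ell$.

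By \eqref{e:poisson} with $R=1$, and since $|m|\le1$, we have $\int_{-1}^1-\log|m(ys)|\,dy\le2\pi\log a$ for every $s\in\R^{n'}$. Integration along the lines through the origin gives $\int_I-\log|m(B^is)|\,ds\le C$ for all $i$, where $I=[-\frac12,\frac12]^{n'}$. Hence $\int_I-\log\Psi\le C\log H$. By Markov's inequality, there is a set $I'\subset I$ of measure at least $1/2$ on which $\Psi\ge H^{-C}$ and $\|s\|\ge1/10$. Using the Lipschitz bound, we find $\eta\ge H^{-C}$ such that
\begin{equation}\label{e:tail}
\Psi(s)\ge H^{-C},\qquad\operatorname{dist}(s,\Z^{n'})\ge1/20,\qquad\|s\|\le1
\end{equation}
for all $s$ within distance $\eta$ of $I'$.

\emph{Joining the two parts.} Choose $k$ with $T\le k\le C\log H$ and $\|B^k\|\le\eta$. The finite group $G_k(0)$ contains the image of $B^k\Z^{n'}$, so it has a measurable fundamental domain within distance $\eta$ of $0$. The translates of this domain by $G_k(t)$ partition $\mathbb T$, and at least half of them meet the image of $I'$. Thus, with probability at least $1/2$, the point $s_k$ has a lift $s$ that satisfies \eqref{e:tail}. Some choice of $s_1,\dots,s_k$ therefore satisfies both \eqref{e:head} and \eqref{e:tail}. The dual chain started at $t$ follows the path $s_1,\dots,s_k,Bs,B^2s,\dots$ with probability at least $H^{-C}|Q(t)|^2$.

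Now let $t_0$ be uniform, and let $\sigma$ be the supremum of the times $j$ with $\operatorname{dist}(t_j,0)\ge1/20$. The integers $k$ and $\ell$ do not depend on $t$. So the Markov property gives
\[
\mathbb P(j+k\le\sigma\le j+k+\ell)\ge H^{-C}\,\E|Q(t_j)|^2=H^{-C}\int|Q|^2\,d\nu_j.
\]
The sum of the left-hand side over $j\ge0$ is at most $\ell+1$.
\end{proof}

\subsection*{Products of differences}
The next lemma is a counting version of the argument in \cite[Section~3]{KS}.

\begin{lemma}\label{l:dilate}
Let $Q=\sum_{i=0}^rc_ie_{y_i}$ with nonzero integers $c_i$ and distinct $y_i\in M$. Put $S=\sum_i|c_i|$, $R=S!$, and $Q_q=\sum_ic_ie_{qy_i}$. Then, for all $k,l\ge0$,
\[
\int|Q_{1+lR}|^2\,d\nu_k\le C_{S,l}\int|Q|^2\,d\nu_k,\qquad\int\prod_{i=1}^r[R(y_i-y_0)]^2\,d\nu_k\le C_S\int|Q|^2\,d\nu_k.
\]
\end{lemma}

\begin{proof}
Let $D=\sum_{d\in\D_k}e_d$. The coefficients of $Q_qD$ are integers of modulus at most $S$. If $\tau(q)$ of them are nonzero, Parseval's identity gives $\tau(q)\le a^k\int|Q_q|^2d\nu_k\le S^2\tau(q)$. For a prime $p>S$, we have $Q_{pq}D\equiv Q_q^{p-1}\cdot Q_qD\pmod p$, and no nonzero coefficient on the left is divisible by $p$. Hence $\tau(pq)\le S^{p-1}\tau(q)$. All prime factors of $1+lR$ exceed $S$, so the first inequality follows.

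Write $\prod_{i=1}^r(Z-e_{Ry_i})=\sum_{l=0}^rb_lZ^l$. Then $|b_l|\le2^r$ and
\begin{equation}\label{e:vdm}
\sum_{l=0}^rb_lQ_{1+lR}=c_0e_{y_0}\prod_{i=1}^r(e_{Ry_0}-e_{Ry_i}),
\end{equation}
which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
Apply Lemma~\ref{l:dilate} to the polynomial of Lemma~\ref{l:Q}, and put $x_i=R(y_i-y_0)$. We have $r\ge1$, because the series in Lemma~\ref{l:Q} converges.
\end{proof}

\section{The tiling theorem}\label{s:tiling}

We call a $\D$-closed subspace \emph{minimal} if it is minimal among the nonzero ones. The main step towards Theorems~\ref{t:tiling} and~\ref{t:rate} is the following.

\begin{proposition}\label{p:minimal}
If $U$ is minimal, then $u_k(\delta)\le H^Ck^{-c}$ for all $\delta\in\Delta(U)$ and $k\ge1$.
\end{proposition}

\subsection*{Negligible functions}
For a bounded Borel function $\psi$ on $\widehat M$, put $(A\psi)(\xi)=\psi(\xi\circ A)$. Thus $A[x]=[Ax]$. We have
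\begin{equation}\label{e:shift}
\int(A\psi)\,e_x\,d\nu_{k+1}=\sum_yP(x,y)\int\psi\,e_y\,d\nu_k\qquad(x\in M).
\end{equation}
It suffices to check this for $\psi=e_z$. In that case it follows from \eqref{e:nu}, since $P(x+Az,y+z)=P(x,y)$.

Call $\psi:\widehat M\to[0,2]$ \emph{negligible} if
\[
\frac1K\sum_{k<K}\int\psi\,d\nu_k\le H^CK^{-c}\qquad\text{for all }K\ge1.
\]
The following rules hold, with a change of the constants at each application.
\begin{itemize}
\item[(N1)] If $l$ is bounded, $\psi_1,\dots,\psi_l$ are negligible, and $\psi^l\le H^C(\psi_1+\dots+\psi_l)$, then $\psi$ is negligible.
\item[(N2)] For $0\le s\le C\log H$, the function $\psi$ is negligible if and only if $A^s\psi$ is.
\item[(N3)] If $y$ is a carry of $x$ and $\min([x],A\psi)$ is negligible, then so is $\min([y],\psi)$.
\end{itemize}
Rule (N1) follows from Jensen's inequality. By \eqref{e:shift} with $x=0$, the two averages in (N2) differ by at most $2s/K$. For (N3), we use $[x]^2=2-2\operatorname{Re}e_x$ and $P(x,y)\ge1/a$ in \eqref{e:shift} to get
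\[
\int\min([y],\psi)^3d\nu_k\le\int\psi\,[y]^2d\nu_k\le a\int(A\psi)[x]^2d\nu_{k+1}\le4a\int\min([x],A\psi)\,d\nu_{k+1}.
\]

For each nonzero moderate invariant subspace $V$, fix a moderate basis $\mathcal E_V$ of $\Lambda\cap V$. For a set $\W$ of boundedly many such subspaces and an integer $q\ge1$, put
\[
\psi_{\W,q}=\min_{V\in\W}\ \max_{x\in\mathcal E_V}\ [qx],\qquad\psi_{\emptyset,q}=2.
\]
Note that $\psi_{\W,qq'}\le q'\psi_{\W,q}$. We call $\W$ \emph{null} if $\psi_{\W,q}$ is negligible for some moderate $q$.

\begin{lemma}\label{l:grow}
Let $U$ be minimal and $V\subset U$. If $\W\cup\{V\}$ is null, then so is $\W\cup\{U\}$. If $\{V\}$ is null, then $[\delta]$ is negligible for all $\delta\in\Delta(U)$.
\end{lemma}

\begin{proof}
Call $x\in M$ \emph{good} if $\min([x],\psi_{\W,q})$ is negligible for some moderate $q$. By (N1), an integer combination of boundedly many good vectors with moderate coefficients is good. Hence, by Cramer's rule, $\W\cup\{V\}$ is null if and only if $V$ is spanned by boundedly many moderate good vectors.

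Let $q$ be moderate and $0\le s\le C\log H$. For each $V'\in\W$, both $q\mathcal E_{V'}$ and $qA^s\mathcal E_{V'}$ are moderate bases of $V'$. So there is a moderate $q'$ with
\[
\psi_{\W,q'}\le H^CA^s\psi_{\W,q},\qquad A^s\psi_{\W,q'}\le H^C\psi_{\W,q}.
\]
With (N2), this shows that $x\in M$ is good if and only if $A^sx$ is good. With (N3), it shows that the carries of a good vector are good.

Choose a moderate $q\ge2$ such that the vectors in $q\mathcal E_V$ are good. We claim that each difference of digits $d-d'\in(M\cap V)+AM$ is good. By Lemma~\ref{l:Lambda}~(ii), there is $x_0\in\Lambda\cap V$ with $x_0+d-d'\in AM$. As $aM\subset AM$, we can take its coordinates with respect to $\mathcal E_V$ in $[0,a)$. Let $s,z,z'$ be as in Lemma~\ref{l:order}~(ii), and put $x=zx_0$. Then $A^sx=qz'x_0$, where $z'x_0$ is a moderate element of $\Lambda\cap V$. So $A^sx$ is good, and hence $x$ is good. Since $x\equiv x_0\bmod AM$, the vector $y=A^{-1}(x+d-d')$ is a carry of $x$. Therefore $y$ and $d-d'=Ay-x$ are good, which proves the claim.

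All these differences lie in $U$, because $U$ is $\D$-closed. If one of them, say $\delta$, is not in $V$, we replace $V$ by $V+\Q[A]\delta$. The vectors $A^j\delta$, $0\le j<n$, are good, so $\W\cup\{V\}$ stays null. After at most $n$ steps $V$ is $\D$-closed, and then $V=U$. The second assertion is the claim for $\W=\emptyset$ and $V=U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:minimal}]
By \eqref{e:nu} and the monotonicity of $u_k$, the estimate $u_k(\delta)\le H^Ck^{-c}$ is equivalent to $[\delta]$ being negligible.

Assume first that $\Q[A^h]=\Q[A]$ for all $h\ge1$. Take $x_1,\dots,x_r$ from Proposition~\ref{p:product}, and put $V_i=\Q[A]x_i\subset U$. By Jensen's inequality, $\min_i[x_i]$ is negligible. By van der Waerden's theorem, there is a bounded $L$ such that each colouring of $\{0,\dots,L-1\}$ with $r$ colours has a monochromatic arithmetic progression of length $n$. The function
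\[
\psi=\max_{0\le j<L}\ \min_i\ [A^jx_i]
\]
is negligible by (N1) and (N2). Given $\xi\in\widehat M$, colour $j$ by an index $i$ attaining the minimum. We obtain $i$, $j$, and $h\ge1$ with $[A^{j+lh}x_i](\xi)\le\psi(\xi)$ for $0\le l<n$. These $n$ vectors span $A^j\Q[A^h]x_i=V_i$. There are only boundedly many triples $(i,j,h)$, so Cramer's rule yields a single moderate $q$ with $\psi_{\{V_1,\dots,V_r\},q}\le H^C\psi$. Thus $\{V_1,\dots,V_r\}$ is null. By Lemma~\ref{l:grow}, we can replace its members by $U$ one after another. So $\{U\}$ is null, and the second part of that lemma finishes this case.

In general, choose $h\ge1$ such that the dimension of $\Q[\alpha^h]$ is least. Then $h$ depends only on $\chi$, and $A^h$ satisfies the assumption above. In a moderate basis of $\Z^n+\dots+A^{h-1}\Z^n$, the pair $(A^h,\D_h)$ is a standard digit system of height at most $H^C$, with module $M$ and carry chain $P^h$. The subspace $U$ is $\D_h$-closed, so it contains a minimal $\D_h$-closed subspace. The first case gives a moderate $x\in M\cap U$, $x\ne0$, with $u_{hk}(x)\le H^Ck^{-c}$. Hence $[A^jx]$ is negligible for $0\le j<n$, and $\{\Q[A]x\}$ is null. We conclude with Lemma~\ref{l:grow}.
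\end{proof}

\begin{lemma}\label{l:sync}
Let $U$ be minimal and $x\in\Pi(U)$. Suppose that at most $H^C$ states can be reached from $x$. Then $u_K(x)\le1/2$ for some moderate $K$.
\end{lemma}

\begin{proof}
Proposition~\ref{p:minimal} and \eqref{e:u} give $u_k(x)\to0$. So there is a path from $x$ to $0$, and a shortest one has length $l\le H^C$. By \eqref{e:carry}, $x=\sum_{j<l}A^j\delta_j$ with $\delta_j\in\Delta(U)$. Hence $u_{l+k}(x)\le\sum_{j<l}u_k(\delta_j)\le H^Ck^{-c}$.
\end{proof}

\subsection*{Proof of Theorems~\ref{t:tiling} and~\ref{t:rate}}
Fix a chain as in Theorem~\ref{t:tiling}. In the quotient system modulo $U_{i-1}$, the subspace $U_i/U_{i-1}$ is minimal, and $\Pi_i$ is the preimage in $M$ of $\Pi(U_i/U_{i-1})$. By Lemma~\ref{l:closed}, the index $[N_i:\Pi_i]$ is finite, and both $\Pi_i$ and $N_i\setminus\Pi_i$ are closed under carries.

\begin{proof}[Proof of Theorem~\ref{t:tiling}~(i)]
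Let $\Gamma_0=\{0\}$, and suppose that $\Gamma_{i-1}$ has finite index in $N_{i-1}$. The torsion subgroup of $\Pi_i/\Gamma_{i-1}$ is the finite group $N_{i-1}/\Gamma_{i-1}$. A pure subgroup of finite exponent is a direct summand \cite[Theorem~27.5]{Fuc}. Let $\Gamma_i$ be the preimage of a complement. Then $\Gamma_i\cap N_{i-1}=\Gamma_{i-1}$ and $\Gamma_i+N_{i-1}=\Pi_i$, and we can take $\Gamma=\Gamma_r$. For any $\Gamma$ as in the theorem, $[M:\Gamma]=\prod_i[N_i:(\Gamma\cap N_i)+N_{i-1}]=\prod_i[N_i:\Pi_i]$.
\end{proof}

\begin{lemma}\label{l:cover}
We have $\F+\Phi(\Gamma)=\K$ and $\F+\Phi(\zz)=\K$.
\end{lemma}

\begin{proof}
Let $S_i\subset N_i$ be a set of representatives of $N_i/\Pi_i$. As $\Pi_i$ is closed under carries,
\[
\D_k+N_i=\D_k+\Pi_i+S_i\subset\D_k+A^k\Pi_i+S_i\subset\D_k+N_{i-1}+A^k\Gamma+S_i.
\]
Hence $M=\D_k+A^k\Gamma+S_1+\dots+S_r$ for all $k$. By Lemma~\ref{l:lattice}, there is a compact set $\Omega$, independent of $k$, with $\K=\Omega+\F+\Phi(\D_k+A^k\Gamma)$. Applying $A^{-k}$ gives $\K=A^{-k}\Omega+\F+\Phi(\Gamma)$. So the closed set $\F+\Phi(\Gamma)$ is dense. The argument does not use the maximality of the chain, and the chain $\{0\}\subset\Q^n$ gives the assertion for $\zz$.
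\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tiling}~(ii), (iii) and Theorem~\ref{t:rate}]
The set $\mathcal T=\bigcup_i(\Pi_i\setminus N_{i-1})$ contains $\Gamma\setminus\{0\}$. Its complement $\{0\}\cup\bigcup_i(N_i\setminus\Pi_i)$ is closed under carries. Apply Lemma~\ref{l:sync} to the quotient systems. We obtain a moderate $K$ such that the chain started in $\mathcal B\cap\Pi_i$ lies in $N_{i-1}$ after $K$ steps with probability at least $1/2$. From any point of $\mathcal B$, it is therefore outside $\mathcal T$ after $nK$ steps with probability at least $2^{-n}$. Thus
\[
P^k(x,\Gamma\setminus\{0\})\le P^k(x,\mathcal T)\le(1-2^{-n})^{\lfloor k/(nK)\rfloor}\qquad(x\in\mathcal B).
\]

Let $Z=\F\cap(\F+\Phi(\Gamma\setminus\{0\}))$. If the subtile $A^{-k}(\F+\Phi(d))$ meets $\F+\Phi(\gamma)$, then $x+d=d'+A^k\gamma$ for some $x\in\mathcal N$ and $d'\in\D_k$. So the proportion of the subtiles of level $k$ that meet $Z$ is at most
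\begin{equation}\label{e:count}
\sum_{x\in\mathcal N}P^k(x,\Gamma\setminus\{0\})\le H^C\exp(-kH^{-C}).
\end{equation}
Each subtile has measure $a^{-k}\mu(\F)$, so $\mu(Z)=0$. With Lemma~\ref{l:cover}, this proves (ii). In particular, $\mu(\F)$ is the covolume of $\Phi(\Gamma)$. The covering by $\zz$ is a tiling exactly if $\Phi(\zz)$ has the same covolume, which gives (iii).

The covering by $\Gamma$ is locally finite, so $\partial\F\subset Z$. Hence $\beta_k$ is bounded by \eqref{e:count}. As $\beta_k\le1$, we may raise this bound to the power $1/(C\log_2H)$, and Theorem~\ref{t:rate} follows.
\end{proof}

\section{The spectral gap of the contact matrix}\label{s:gap}

\begin{lemma}\label{l:rho}
For an algebraic base and each $x\in\zz\setminus\{0\}$, we have
\[
\varrho(\mathbf C)/a=\limsup_{k\to\infty}u_k(x)^{1/k}=\limsup_{k\to\infty}\beta_k^{1/k}.
\]
\end{lemma}

\begin{proof}
Denote the middle term by $\rho(x)$. By \eqref{e:u}, $\Sigma=\{y\in M:\,\rho(y)\le\rho(x)\}$ is a nonzero ideal of $\Z[\alpha]$, so it has finite index. It is closed under carries, since $u_k(y')\le a\,u_{k+1}(y)$ for each carry $y'$ of $y$. In particular, $\alpha$ is injective on $M/\Sigma$, and so $M=\Sigma+\alpha M$. Given $d,d'\in\D$, choose $y\in\Sigma$ with $y+d-d'\in\alpha M$. The corresponding carry lies in $\Sigma$, hence so does $d-d'$. Thus $\zz\subset\Sigma$, and $\rho(x)$ does not depend on $x\in\zz\setminus\{0\}$.

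The column sums of $\mathbf C^k$ are the numbers $a^ku_k(y)$, $y\in\mathcal V$, which gives the first equality. By \eqref{e:count} and Lemma~\ref{l:closed}, $\beta_k\le\sum_{y\in\mathcal N\cap\zz}u_k(y)$. As $\partial\F\ne\emptyset$, there is a nonzero $y\in\mathcal N\cap\zz$. If $d\in\D_k$ and $y+d\notin\D_k$, the subtile belonging to $d$ meets $Z$. We have $Z\subset\partial\F$, because $\mu(Z)=0$ and $\F$ is the closure of its interior \cite[Theorem~1]{ST}. Hence $u_k(y)\le\beta_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
Part (i) follows from Theorem~\ref{t:rate} and Lemma~\ref{l:rho}. In (ii), the $\|A^k\|^{-1}$-neighbourhood of $\partial\F$ has measure $O(\beta_k)$ as $k\to\infty$, and $\|A^k\|^{1/k}$ tends to $\varrho(A)$. So Theorem~\ref{t:rate} bounds the dimension by $n-H^{-C}/\log\varrho(A)$.
\end{proof}

\subsection*{Digit sets with a small gap}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
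For large $j$, put $L=1+\alpha^j$ and
\[
\D=\{0,L,\dots,(a-2)L,(a-1)L+\alpha\}.
\]
This is a standard digit set. As $a\ge3$, the ideal $\zz$ contains $L$ and $\alpha$, so $\zz=\Z[\alpha]$. The height tends to infinity with $j$ and is at most $e^{Cj}$. For $\alpha\in\Z$ it is of order $a^j$.

Let $m=\frac1a\sum_{d\in\D}e_d$. Consider the chain on $\widehat M$ that starts from Haar measure and moves from $\xi$ to $\xi'$, where $\xi'\circ A=\xi$, with probability $|m(\xi')|^2$. The computation in \eqref{e:transfer} shows that its law at time $k$ is $\nu_k$.

By Lemma~\ref{l:lattice}, $\widehat M$ is the quotient of the dual group of $\K$ by a discrete subgroup. On this dual group, $B\xi=\xi\circ A^{-1}$ defines a contraction. Choose a relatively compact open neighbourhood $\U$ of $0$ in it such that $B\U\subset\U$ and $B^{-1}\U$ embeds in $\widehat M$. The set $\widehat M\setminus\U$ is compact and has positive Haar measure. There is a finite set $S\subset M$ with $\max_{x\in S}[x]\ge c$ on it. Neither $\U$ nor $S$ depends on $j$.

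Suppose that the chain is at $\xi\notin\U$ and stays in $\U$ ever after. Then $\xi\in B^{-1}\U$, and the later points are $B\xi,B^2\xi,\dots$. Given $\xi$, this has probability at most $|m_1\cdots m_j|^2$, where $m_i=m(B^i\xi)$. We compare $m_i$ with $m_i'=\frac1a\sum_{l=0}^{a-1}\xi(\alpha^{j-i}l)$. Let $u_k'$ belong to the fixed digit set $\D'=\{0,\dots,a-1\}$. There is $\theta<1$, depending only on $\alpha$, with
\[
|m_i-m_i'|\le C\theta^i\quad(1\le i\le j),\qquad u_k'(x)\le C\theta^k\quad(x\in S,\ k\ge0).
\]
The first estimate holds because $\xi$ stays in a compact set and the digits differ from the points $l\alpha^j$ by elements of a fixed finite set. The second follows from Corollary~\ref{c:gap} and Lemma~\ref{l:rho}. For $\alpha\in\Z$, the set $\D_k'$ consists of consecutive integers, and we can take $\theta=1/a$.

The product $m_{i+1}'\cdots m_j'$ is the mean of $\xi$ over $\D_{j-i}'$. Multiplied by $1-\xi(x)$, it has modulus at most $2u_{j-i}'(x)$. So it is $O(\theta^{j-i})$, and
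\[
m_1\cdots m_j=m_1'\cdots m_j'+\sum_{i=1}^jm_1\cdots m_{i-1}(m_i-m_i')m_{i+1}'\cdots m_j'=O(j\theta^j).
\]
Each visit to $\widehat M\setminus\U$ is thus the last one with conditional probability at most $\eps=Cj^2\theta^{2j}$. By the strong Markov property, there are more than $k$ visits with probability at least $c(1-\eps)^k$. Therefore
\[
c(1-\eps)^k\le\sum_{i\ge k}\nu_i(\widehat M\setminus\U)\le C\sum_{i\ge k}\sum_{x\in S}u_i(x).
\]
Lemma~\ref{l:rho} now gives $1-\rho\le\eps$, which proves both assertions.
\end{proof}

\subsection*{Integer bases}
Let $A=b\ge3$. By Lemma~\ref{l:rho}, translating $\D$ and dividing by a common divisor do not change $\rho$. So we assume $0\in\D$ and $\gcd\D=1$. We use the notation of Section~\ref{s:ann} with $U=\Q$ and $d_0=0$. Then $\widehat M=\mathbb T=\R/\Z$ and $g=|m|^2$. Fix $0<\eps<1$. Constants may now depend on $b$ and $\eps$, and by Corollary~\ref{c:gap} we may assume that $H$ is large. We write $\|t\|$ for the distance from $t$ to $\Z$.

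We need the Tur\'an--Nazarov inequality \cite{Naz}. If $F$ is a linear combination of $b$ functions $e^{i\lambda y}$ with real $\lambda$, and $E$ is a subset of positive measure of an interval $I$, then $\sup_I|F|\le(C|I|/|E|)^{b-1}\sup_E|F|$.

\begin{lemma}\label{l:Qsharp}
For a suitable bounded $T$, the polynomial \eqref{e:Q} satisfies $\sum_k\int|Q|^2d\nu_k\le H^{3+33\eps}$.
\end{lemma}

\begin{proof}
Let $t\in[0,1)$, let $Y$ be a Cauchy variable of scale $H^{1+2\eps}$, and put $s_j=(t+\lfloor Y\rfloor)/b^j$. Distinct values of $\lfloor Y\rfloor$ give distinct paths $(s_j)$ of the dual chain. With $J_1=\lfloor(1+\eps)\log_bH\rfloor$ and $J_2=\lfloor(2+4\eps)\log_bH\rfloor$, set
\[
X_j=\begin{cases}1+\log_b\max(|m(s_j)|,2^{-j})&\text{if }T<j\le J_1,\\1+\log_b|m(Y/b^j)|&\text{if }J_1<j\le J_2.\end{cases}
\]
We claim that $\E X_j\ge-\eps$ if $T$ is large enough. For $j>J_1$, this follows from \eqref{e:poisson}.

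For $j\le J_1$, the law of $s_j$ is uniform on $G_j(t)$ up to a factor $1+O(H^{-\eps})$. So it suffices to prove the bound $-\eps/2$ for the uniform law. By \eqref{e:small}, replacing $2^{-j}$ by a small constant $\kappa\ge2^{-T}$ changes the mean by at most $\eps/4$. Let $\eta$ be the reciprocal of a large integer. By the pigeonhole principle, a proportion at least $\eta^b$ of the points $\tau\in G_j(0)$ satisfies $\|d\tau\|\le\eta$ for all $d\in\D$. By Lemma~\ref{l:Lambda}~(iii), a proportion at most $b^22^{-j}$ satisfies $d\tau=d'\tau$ for some $d\ne d'$. For large $T$, we can therefore choose $\tau$ with $d\tau\equiv\lambda_d\bmod1$ for distinct numbers $\lambda_d\in[-\eta,\eta]$. Put
\[
F_s(y)=\sum_{d\in\D}e^{2\pi i(ds+\lambda_dy)}=b\,m(s+\lfloor y\rfloor\tau)+O(\eta).
\]
Apply \eqref{e:poisson} to $F_s$, average over $s\in G_j(t)$, and let $R\to\infty$. The right-hand side tends to $0$. So the mean of $1+\log_b\max(|m|,\kappa)$ on $G_j(t)$ is at least $-O(\eta/\kappa)$. Choosing $\eta$ small proves the claim.

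Since $X_j\le1$, the claim gives $\sum_jX_j\ge-2\eps J_2$ with probability at least $\eps/3$. We now discard three events.
\begin{itemize}
\item For some $T<j\le J_1$, we have $|m(s_j)|\le2^{-j}$. By \eqref{e:small}, this has probability at most $\eps/10$ if $T$ is large.
\item For some $J_1<j\le J_2$, we have $|m(Y/b^j)|\le H^{-\eps/2}$. This has probability $o(1)$ by the Tur\'an--Nazarov inequality, because $m(0)=1$ and the law of $Y$ is a mixture of uniform laws on intervals centred at $0$.
\item We have $|Y|\notin[2,H^{1+3\eps}]$. This has probability $o(1)$.
\end{itemize}
For $j>J_1$, we have $m(s_j)=m(Y/b^j)+O(H^{-\eps})$. Outside the third event, $\prod_{j>J_2}g(s_j)\ge1/2$. Together with \eqref{e:first}, this shows that
\[
\prod_{j\ge1}g(s_j)\ge c\,b^{-(2+4\eps)J_2}|Q(t)|^2\ge cH^{-4-32\eps}|Q(t)|^2
\]
on the remaining event, which has probability at least $\eps/5$. Each value of $\lfloor Y\rfloor$ has probability at most $1/H$, so there are at least $\eps H/5$ such paths. On each of them, the last time $j$ with $\|s_j\|\ge1/(2b)$ lies in $[1,J_2]$. The last paragraph of the proof of Lemma~\ref{l:Q} now bounds the series by $CJ_2H^{3+32\eps}$.
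\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Let $K=\lceil H^{3+34\eps}\rceil$ if $b$ is prime, and $K=\lceil H^{5+35\eps}\rceil$ otherwise. Put $\nu=\frac1K\sum_{k<K}\nu_k$. Call a bounded nonnegative function \emph{small} if its integral with respect to $\nu$ is $O(H^{-c})$. Rules (N1)--(N3) hold for small functions, with $C$ in place of $H^C$ in (N1). We first show that $[d]$ is small for all $d\in\D$.

\emph{Prime bases.} By Lemmas~\ref{l:Qsharp} and~\ref{l:dilate} and (N2), the function $|Q((1+lR)b^Tt)|$ is small for each bounded $l$. The polynomial $Q(b^Tt)$ is a product of boundedly many factors $b\,m(b^it+\tau)$ with $0\le i<T$. Given $t$, colour each $l$ in a sufficiently long bounded range by a factor of least modulus at $(1+lR)t$. Van der Waerden's theorem gives a monochromatic progression of length $b$, with bounded difference $h$. Eliminating as in \eqref{e:vdm} along this progression, we bound $\prod_{d\ne0}[hRb^id](t)$ by the value at $t$ of a fixed small function. So $\min_{d\ne0}[qd]$ is small for some bounded $q\ge1$. By (N2), we may assume $b\nmid q$. Then none of the integers $qd$, $d\ne0$, is divisible by $b$.

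Now let $\min([x],\psi)$ be small, where $b\nmid x$ and $\psi$ is a minimum of functions $[x']$. Then $A\psi\le b\psi$. Given $d\in\D$, choose $0\le l<b$ with $lx+d=by$ for an integer $y$. The function $\min([lx],A\psi)$ is small, and $y$ is a carry of $lx$. By (N3) and (N1), $\min([y],\psi)$ and $\min([d],\psi)$ are small. In this way we replace all entries of the minimum above by $[d]$, one after another. So $[d]$ is small.

\emph{Other bases.} Lemmas~\ref{l:Qsharp} and~\ref{l:dilate} give boundedly many integers $x_1,\dots,x_r$ with $0<|x_i|\le CH$ and $\sum_k\int\prod_i[x_i]^2d\nu_k\le CH^{3+33\eps}$. Let $L=\lceil H^{1+\eps}\rceil$ and $1\le q_i\le L$. The polynomial $\prod_i(1-e_{q_ix_i})$ is $\prod_i(1-e_{x_i})$ times a polynomial with at most $CLH$ terms. Counting nonzero coefficients as in Lemma~\ref{l:dilate}, we get $\int\prod_i[q_ix_i]^2d\nu=O(H^{-\eps})$. If $\|xt\|\ge1/L$, the mean of $[qx]^2(t)$ over $1\le q\le L$ is at least $1$. Averaging over the $q_i$, we obtain $\min_i\|x_it\|<1/L$ outside a set of $\nu$-measure $O(H^{-\eps})$.

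Say that $t$ is \emph{close to} $z\in\mathbb T$ if $x_iz=0$ and $\|t-z\|<1/(L|x_i|)$ for some $i$. Distinct points $z,z'$ with $x_iz=x_{i'}z'=0$ have distance at least $1/|x_ix_{i'}|$. As $L/H$ is large, $t$ is close to at most one point. For the same reason, if $t$ is close to $z$ and $bt$ is close to $z'$, then $z'=bz$. Let $\Omega$ be the set of $t$ that are close to a point of order prime to $b$, and let $J=\lceil\log_2\max_i|x_i|\rceil$. If each of $t,bt,\dots,b^Jt$ is close to some point, then $b^Jt\in\Omega$. By \eqref{e:shift}, it follows that $\nu(\mathbb T\setminus\Omega)=O(H^{-\eps}\log H)$.

Multiplication by $b$ is injective on the points of order prime to $b$, so each point of $\Omega$ has at most one successor in $\Omega$. For $t_k\in\Omega$, the dual chain therefore satisfies
\[
\E\big(1-g(t_{k+1})\mid t_k\big)=1-\sum_{s\in G_1(t_k)}g(s)^2\le2\,\mathbb P(t_{k+1}\notin\Omega\mid t_k).
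\]
Hence $1-g=\frac1{2b^2}\sum_{d,d'}[d-d']^2$ is small, and so is each $[d]$.

\emph{Conclusion.} By (N2), outside a set of $\nu$-measure $o(1)$ we have $\|b^jdt\|<1/(2b)$ for all $d\in\D$ and $0\le j\le\lceil3\log_bH\rceil$. This forces $\|dt\|\le H^{-3}$. As $1$ is a combination of the digits with integer coefficients of size $O(H)$, we get $\|t\|=O(H^{-2})$ outside the same set. Hence $u_K(x)\le\frac12\int[x]^2d\nu\le\frac12$ for all $|x|\le2H$. This range is closed under carries, so $\rho\le2^{-1/K}$ by Lemma~\ref{l:rho}. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
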